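\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tp}{\mathsf{top}}

\begin{document}
\title{Schur $Q$-positivity for enriched $P$-partitions of rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stembridge's theory of enriched $P$-partitions assigns a quasisymmetric weight enumerator to each labeled poset. It is an open problem to decide whether this enumerator is Schur $Q$-positive whenever it is symmetric. We prove that this holds for all rooted forests, with arbitrary labelings, and for all naturally labeled series-parallel posets. The main tool is a criterion for Schur $Q$-positivity that comes from intersection theory on the orthogonal Grassmannian $\mathrm{OG}(n-1,2n)$. We also show that every naturally labeled rooted tree is an order ideal in a tree whose enumerator is symmetric. Symmetry of the enriched enumerator therefore cannot be characterized by forbidding convex subposets. The positivity problem for general posets remains open.
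\end{abstract}

\section{Introduction}

\subsection{Overview}

A \defn{labeled poset} is a finite poset $P$ together with an injective map $\gamma:P\to\mathbb Z$. We refer to the covering relations $u\lessdot v$ in $P$ as \defn{edges}. Such an edge is \defn{ascending} if $\gamma(u)<\gamma(v)$ and \defn{descending} otherwise. The labeling is \defn{natural} if every edge is ascending.

Each labeled poset has two classical generating functions, which count its ordinary and its enriched $P$-partitions. These specialize to skew Schur functions and skew Schur $Q$-functions, but in general they are only quasisymmetric. This article concerns what can be said when the second generating function happens to be symmetric.

\subsection{Symmetric weight enumerators}

For ordinary $P$-partitions, Stanley \cite{Stanley} conjectured that the generating function is symmetric only when $P$ is a skew diagram with its usual labeling. Malvenuto \cite{Malvenuto} characterized these labeled posets by a short list of forbidden convex subposets. Stanley's conjecture thus predicts both that symmetry is a local property and that it implies Schur positivity.

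Enriched $P$-partitions were introduced by Stembridge \cite{Enriched}. We write $\Delta(P)$ for their weight enumerator; see Section~\ref{enriched-sect} for the definition. If $\Delta(P)$ is symmetric, then it is a linear combination of Schur $Q$-functions \cite[Thm.~3.8]{Enriched}. Such a linear combination is \defn{Schur $Q$-positive} if its coefficients are nonnegative. The following problem has its origin in Stembridge's work.

\begin{question}\label{main-q}
If $P$ is a labeled poset and $\Delta(P)$ is symmetric, must $\Delta(P)$ be Schur $Q$-positive?
\end{question}

The earlier positivity results that we know of treat particular families whose enumerators are always symmetric. These include shifted skew diagrams \cite{Shifted,Enriched} and certain heaps of reduced words in classical Coxeter groups \cite{Words}. We are not aware of an earlier result that deduces positivity from the hypothesis of symmetry for a large class of labeled posets.

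\subsection{Main results}

A \defn{rooted forest} is a finite poset in which each element covers at most one element. A connected rooted forest is a \defn{rooted tree}, and its least element is its \defn{root}. A poset is \defn{series-parallel} if it can be built from one-element posets using disjoint unions and ordinal sums. Our main theorem answers Question~\ref{main-q} in the following cases.

\begin{theorem}\label{main-thm}
Let $P$ be a labeled poset that is either
\begin{enumerate}
\item[(a)] a rooted forest with an arbitrary labeling, or
\item[(b)] a series-parallel poset with a natural labeling.
\end{enumerate}
If $\Delta(P)$ is symmetric, then $\Delta(P)$ is Schur $Q$-positive.
\end{theorem}

The same conclusion follows for the duals of these posets; see Corollary~\ref{dual-cor}. We do not settle Question~\ref{main-q} for all labeled posets. We also do not classify the posets in Theorem~\ref{main-thm} that have symmetric enumerators, as our argument does not need such a classification.

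The proof goes as follows. For a power series $G$ in $x_1,x_2,\dots$ consider the difference quotient
\[
DG:=\frac{G(z,x_1,x_2,\dots)-G(x_1,x_2,\dots)}{z}.
\]
When $G$ is a linear combination of Schur $Q$-functions, $DG$ determines a cohomology class on the variety of isotropic $(n-1)$-planes in $\CC^{2n}$, for each $n$. Theorem~\ref{criterion-thm} shows that if these classes are effective and $G$ has no constant term, then $G$ is Schur $Q$-positive. When $P$ is a rooted tree, $D\Delta(P)$ is a product of factors coming from the subtrees above the root. As products of effective classes are effective, it is enough to treat each factor separately. Most of the factors are effective by induction. We use the symmetry of $\Delta(P)$ to show that there is at most one other factor, and that it is pulled back from a Schubert class on an ordinary Grassmannian.

\subsection{Comparison with local methods}

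A common way to prove that a quasisymmetric function is symmetric and positive is to verify local conditions, as in the theory of shifted dual equivalence \cite{Assaf,BHRY}. In view of Malvenuto's theorem, one might expect the symmetry of $\Delta(P)$ to be detected by small convex subposets. Our second result shows that this fails,already for trees.

\begin{theorem}\label{ideal-thm}
Every naturally labeled rooted tree is an order ideal in a naturally labeled rooted tree $T$ such that $\Delta(T)$ is symmetric.
\end{theorem}

In particular, Theorem~\ref{main-thm} applies to trees in which an element has any number of upper covers. In a shifted skew diagram there are at most two.

\subsection{Outline}

Section~\ref{prelim-sect} reviews Schur $Q$-functions and enriched $P$-partitions. Section~\ref{criterion-sect} proves our positivity criterion. Section~\ref{root-sect} derives the product formula for $D\Delta(P)$ and applies it to prove Theorems~\ref{ideal-thm} and \ref{main-thm}(b). Section~\ref{forest-sect} proves Theorem~\ref{main-thm}(a).

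\section{Preliminaries}\label{prelim-sect}

Let $z,x_1,x_2,\dots$ be commuting variables. For a power series $F=F(x_1,x_2,\dots)$ we set
\[
F^+:=F(z,x_1,x_2,\dots),\qquad\text{so that}\qquad DF=(F^+-F)/z.
\]
If $F$ is quasisymmetric, then $DF=0$ only when $F$ is constant. Expressions like $F(z)$ and $F(z,1)$ mean that all remaining variables are set to zero.

\subsection{Schur $Q$-functions}

The facts here can be found in \cite[Chapter~III, \S\S5 and 8]{Macdonald}. Define
\[
q(t)=\sum_{r\geq0}q_rt^r:=\prod_{i\geq1}\frac{1+x_it}{1-x_it}
\]
and note that $q(t)q(-t)=1$. Let $\Gamma$ be the $\QQ$-algebra generated by $q_1,q_2,\dots$. For a strict partition $\lambda$ with $\ell$ parts, the \defn{Schur $Q$-function} $Q_\lambda$ is the coefficient of $t_1^{\lambda_1}\cdots t_\ell^{\lambda_\ell}$ in
\begin{equation}\label{Q-eq}
q(t_1)\cdots q(t_\ell)\prod_{i<j}\frac{1-t_j/t_i}{1+t_j/t_i}.
\end{equation}
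These functions are a basis for $\Gamma$, and their products are Schur $Q$-positive \cite{Shifted}. Let $P_\lambda:=2^{-\ell}Q_\lambda$, and give $\Gamma$ the symmetric bilinear form with $\langle P_\lambda,Q_\mu\rangle=\delta_{\lambda\mu}$. If $q_r^\perp$ is the adjoint of multiplication by $q_r$, then
\begin{equation}\label{plus-eq}
G^+=\sum_{r\geq0}z^rq_r^\perp G\in\Gamma[z]\qquad\text{for all }G\in\Gamma.
\end{equation}
Substituting $z=-1/t_1$ in $q(t_j)^+$ gives $q(t_j)\frac{1-t_j/t_1}{1+t_j/t_1}$. Hence \eqref{Q-eq} and \eqref{plus-eq} imply the standard identity
\begin{equation}\label{create-eq}
Q_{(n,\mu_1,\mu_2,\dots)}=\sum_{i\geq0}(-1)^iq_{n+i}\,q_i^\perp Q_\mu\qquad\text{for strict $\mu$ and }n>\mu_1.
\end{equation}

\subsection{Enriched $P$-partitions}\label{enriched-sect}

Let $P$ be a labeled poset. An \defn{enriched $P$-partition} is an order-preserving map
\[
f:P\to\{1'<1<2'<2<\cdots\}
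\]
such that, whenever $u\lessdot v$ and $f(u)=f(v)$, this common value is unprimed if the edge is ascending and primed if the edge is descending. The weight of $f$ is the monomial with one factor of $x_i$ for each $u\in P$ with $f(u)\in\{i',i\}$. The \defn{weight enumerator} $\Delta(P)$ is the sum of the weights of all enriched $P$-partitions. It is a nonzero quasisymmetric function, homogeneous of degree $|P|$.

The series $\Delta(P)^+$ counts the same maps after we add two letters $0'<0$ of weight $z$ to the start of the alphabet. Let $\Phi(P)$ be the generating function for those maps that do not use the letter $0'$. These are the \defn{left enriched $P$-partitions} of Petersen \cite{Petersen}. Setting $z=0$ in $\Phi(P)$ gives $\Delta(P)$, and we have coefficientwise inequalities
\begin{equation}\label{between-eq}
\Delta(P)\leq\Phi(P)\leq\Delta(P)^+.
\end{equation}
Both $\Delta$ and $\Phi$ turn disjoint unions into products.

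We view each linear extension $w=w_1w_2\cdots w_n$ of $P$ as a labeled chain. A \defn{peak} of $w$ is an index $1<i<n$ with $\gamma(w_{i-1})<\gamma(w_i)>\gamma(w_{i+1})$. We use three results from \cite{Enriched}:
\begin{enumerate}
\item[(E1)] The set of enriched $P$-partitions is the disjoint union of the sets of enriched $w$-partitions, as $w$ ranges over the linear extensions of $P$. Hence $\Delta(P)=\sum_w\Delta(w)$ and $\Phi(P)=\sum_w\Phi(w)$.
\item[(E2)] If $w$ is a labeled chain of size $n$ with no peaks, then $\Delta(w)=q_n$.
\item[(E3)] If $\Delta(P)$ is symmetric, then $\Delta(P)\in\Gamma$.
\end{enumerate}

\begin{lemma}\label{peak-lem}
Suppose $|P|=n$ and $\Delta(P)$ is symmetric. Then the number of linear extensions of $P$ with a peak at $i$ is the same for all $1<i<n$.
\end{lemma}

\begin{proof}
A labeled chain of size three has no enriched partitions with values in $\{1',1\}$ if it has a peak, and has exactly two otherwise. By (E1), the coefficient of $x_{i-1}^2\cdot x_1x_2\cdots x_{n-2}$ in $\Delta(P)$ is therefore $2^{n-2}$ times the number of linear extensions without a peak at $i$.
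\end{proof}

\subsection{Factors of symmetric functions}

The next lemma lets us pass symmetry from a poset to its pieces. For quasisymmetric factors it also follows from the structure theory in \cite{MR}.

\begin{lemma}\label{factor-lem}
Let $F_1,\dots,F_k\in\QQ[[z,x_1,x_2,\dots]]$ be nonzero and of bounded degree. If $F_1\cdots F_k$ is symmetric in $x_1,x_2,\dots$, then so is each $F_i$.
\end{lemma}

\begin{proof}
Let $d$ be the sum of the degrees of the factors. Take any $N\geq\max\{5,d+2\}$ large enough that each $F_i$ remains nonzero on setting $x_j=0$ for $j>N$. It suffices to show that the resulting polynomials are $S_N$-invariant.

The alternating group $A_N$ permutes the irreducible factors of their product, up to scalars. There are fewer than $N$ such factors, so the simple group $A_N$ fixes each one up to a scalar. As $A_N$ has no nontrivial linear characters, it fixes each factor exactly. Finally, every monomial of degree at most $d$ omits two of the variables $x_1,\dots,x_N$, so its $A_N$-orbit is equal to its $S_N$-orbit.
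\end{proof}

Thus if $\Delta(P)$ is symmetric, then so is the enumerator of each connected component of $P$. It follows that we only need to prove Theorem~\ref{main-thm} for connected posets.

\section{A criterion for Schur $Q$-positivity}\label{criterion-sect}

This section defines a cone of elements of $\Gamma[z]$ that is closed under multiplication, and relates it to Schur $Q$-positivity. The use of $\Gamma[z]$ to model the cohomology of even orthogonal Grassmannians is familiar from \cite{BH,BKT}.

\subsection{Orthogonal Grassmannians}

All cohomology below has rational coefficients. A class on a smooth projective variety is \defn{effective} if it is a nonnegative linear combination of classes of subvarieties. Push-forwards of effective classes are effective. We also need the following consequences of Kleiman's transversality theorem \cite{Kleiman}; see \cite[\S1.3]{Brion}.
\begin{enumerate}
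\item[(G1)] On a generalized flag variety, a class is effective if and only if it is a nonnegative combination of Schubert classes. Products of such classes are effective, as are their pull-backs along morphisms from smooth projective varieties.
\end{enumerate}

Fix $n\geq1$ and give $V=\CC^{2n}$ a nondegenerate symmetric bilinear form. The isotropic $n$-planes in $V$ form two isomorphic flag varieties $X_n$ and $X_n'$. Write $\cU$ and $\cU'$ for their tautological bundles. Pragacz \cite[\S6]{Pragacz} describes the cohomology of these varieties:
\begin{enumerate}
\item[(G2)] There is a ring homomorphism $\Gamma\to H^*(X_n)$ with $q_r\mapsto c_r(\cU^*)$. It sends the functions $P_\mu$ with $\mu_1<n$ to the basis of Schubert classes, and all other $P_\mu$ to zero. The same holds for $X_n'$ and $\cU'$.
\end{enumerate}

Let $Y_n=\mathrm{OG}(n-1,2n)$ be the flag variety of isotropic $(n-1)$-planes in $V$, with tautological bundle $\cW$. Each $W\in Y_n$ lies in a unique $U\in X_n$ and a unique $U'\in X_n'$. This defines morphisms
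\[
\rho:Y_n\to X_n\qquad\text{and}\qquad\rho':Y_n\to X_n'.
\]
Let $L:=\rho^*\cU/\cW$ and $\zeta:=c_1(L)$. The bilinear form identifies $\rho'^*\cU'/\cW$ with $L^*$, so the Chern polynomials of these bundles satisfy
\begin{equation}\label{chern-eq}
c_t(\rho^*\cU^*)=(1-\zeta t)\,c_t(\cW^*)\qquad\text{and}\qquad c_t(\rho'^*\cU'^*)=(1+\zeta t)\,c_t(\cW^*).
\end{equation}
The map $\rho$ identifies $Y_n$ with the bundle of lines in $\cU^*$, in such a way that $L=\mathcal O(1)$. By \cite[\S\S3.1--3.2]{Fulton} we therefore have
\begin{equation}\label{push-eq}
\sum_{j\geq0}\rho_*(\zeta^j)\,t^j=\frac{t^{n-1}}{c_t(\cU^*)}.
\end{equation}

\subsection{Effective elements}

Let $\kappa_n:\Gamma[z]\to H^*(Y_n)$ be the ring homomorphism with $q_r\mapsto\rho^*c_r(\cU^*)$ and $z\mapsto\zeta$.

\begin{definition}
An element $F\in\Gamma[z]$ is \defn{effective} if $\kappa_n(F)$ is effective for every $n\geq1$.
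\end{definition}

By (G1), products and nonnegative linear combinations of effective elements are effective. Define $\eta_r\in\Gamma[z]$ by
\[
\sum_{r\geq0}\eta_rt^r:=\frac{q(t)}{1-zt}.
\]
Thus $\eta_r=\sum_jz^jq_{r-j}$, which is the value of $\Phi$ on a naturally labeled chain of size $r$.

\begin{lemma}\label{effective-lem}
The following elements of $\Gamma[z]$ are effective:
\begin{enumerate}
\item[(a)] $G$ and $G^+$, whenever $G\in\Gamma$ is Schur $Q$-positive;
\item[(b)] $\eta_r$, $\ \eta_r\eta_1-\eta_{r+1}$, and $q_r+zq_{r-1}$, for all $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q(t)^+=q(t)\frac{1+zt}{1-zt}$, it follows from \eqref{chern-eq} that $\kappa_n(q_r^+)=\rho'^*c_r(\cU'^*)$. By (G2), the classes $\kappa_n(G)$ and $\kappa_n(G^+)$ are then pull-backs of effective classes on $X_n$ and $X_n'$, respectively. This proves (a).

Equation \eqref{chern-eq} also gives $\kappa_n(\eta_r)=c_r(\cW^*)$. Hence $c_t(V/\cW)=1/c_t(\cW)$ is the image of $(1+zt)/q(-t)=(1+zt)q(t)$. The elements in (b) therefore map to
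\[
c_r(\cW^*),\qquad c_r(\cW^*)c_1(\cW^*)-c_{r+1}(\cW^*),\qquad\text{and}\qquad c_r(V/\cW).
\]
These are the pull-backs along $Y_n\to\mathrm{Gr}(n-1,V)$ of the Schubert classes indexed by $(1^r)$, $(2,1^{r-1})$, and $(r)$, where a class is zero if its index is out of range.
\end{proof}

\begin{theorem}\label{criterion-thm}
Suppose $G\in\Gamma$ has zero constant term. If $DG$ is effective, then $G$ is Schur $Q$-positive.
\end{theorem}

\begin{proof}
Let $\lambda=(n,\mu_1,\mu_2,\dots)$ be a nonempty strict partition. Taking adjoints in \eqref{create-eq} gives
\[
\langle G,Q_\lambda\rangle=\langle E,Q_\mu\rangle\qquad\text{for}\qquad E:=\sum_{i\geq0}(-1)^iq_i\,q_{n+i}^\perp G.
\]
By \eqref{plus-eq} we have $DG=\sum_{r\geq1}z^{r-1}q_r^\perp G$. Since $1/q(t)=q(-t)$, formula \eqref{push-eq} says that $\rho_*(\zeta^{r-1})$ is zero for $r<n$ and is $(-1)^ic_i(\cU^*)$ for $r=n+i$. By the projection formula, $\rho_*\kappa_n(DG)$ is the image of $E$ under the map in (G2).

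This class is effective, so its Schubert coefficients are nonnegative. As $\mu_1<n$, one of these coefficients is $\langle E,Q_\mu\rangle$. Hence $\langle G,Q_\lambda\rangle\geq0$.
\end{proof}

\begin{example}
The power sum $p_3=P_{(3)}-2P_{(2,1)}$ has $Dp_3=z^2$. On $Y_2\cong\mathbb P^1\times\mathbb P^1$ the class $\zeta$ is the difference of the two rulings. Its square has degree $-2$, which is the coefficient of $P_{(2,1)}$.
\end{example}

\section{Posets with a least element}\label{root-sect}

In this section we compute the effect of removing the least element from a labeled poset. Hasebe and Tsujie \cite{HT} similarly combine root removal with factorization to study ordinary $P$-partitions of rooted trees.

\subsection{A product formula}

Suppose $P$ has a least element $v$. Assume that for each connected component of $P\setminus\{v\}$, the edges from $v$ to that component are either all ascending or all descending. This always holds if $P$ is a rooted tree or is naturally labeled. Let $P_1,\dots,P_k$ be the components attached by ascending edges, and let $S$ be the union of the others. Set $H:=\Delta(S)$, so that $H=1$ when $S$ is empty.

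\begin{proposition}\label{root-prop}
In this setup it holds that
\begin{align}
\Delta(P)^+&=\Delta(P)+z\,(H^++H)\,\Phi(P_1)\cdots\Phi(P_k),\label{root-eq1}\\
\Phi(P)&=\Delta(P)+z\,H\,\Phi(P_1)\cdots\Phi(P_k).\label{root-eq2}
\end{align}
If $S$ is empty, then $\Phi(P)=\frac12(\Delta(P)^++\Delta(P))$. If $\Delta(P)$ is symmetric, then so are $H$ and each $\Delta(P_i)$.
\end{proposition}

\begin{proof}
We sort the maps $f$ counted by $\Delta(P)^+$ according to the value of $f(v)$. Those with $f(v)\geq1'$ contribute $\Delta(P)$. If $f(v)=0'$, then the restriction of $f$ to each $P_i$ must avoid $0'$, while there is no further condition on $S$. These maps contribute $zH^+\prod_i\Phi(P_i)$. If $f(v)=0$, then the restriction to each $P_i$ must avoid $0'$ and the restriction to $S$ must avoid both $0'$ and $0$. These maps contribute $zH\prod_i\Phi(P_i)$.

This proves \eqref{root-eq1} and \eqref{root-eq2}. The claim for empty $S$ follows on setting $H=1$. For the last claim, apply Lemma~\ref{factor-lem} to the product $\Delta(P)^+-\Delta(P)$ and then set $z=0$ in the factors $H^++H$ and $\Phi(P_i)$.
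\end{proof}

\begin{example}
Let $P$ be the naturally labeled tree consisting of a root and three leaves. Then
\[
\Delta(P)(z,1)=2+2z(z+2)^3=2+16z+24z^2+12z^3+2z^4,
\]
so $\Delta(P)$ is not symmetric.
\end{example}

\subsection{Doubling}

Suppose $P$ has a least element $v$, and that all edges at $v$ are ascending. Form the \defn{double} $P^{(2)}$ from two disjoint copies of $P$ by adding an ascending edge from the first copy of $v$ to the second. To get a labeling, make all labels in the second copy larger than those in the first. The result again has a least element with only ascending edges, so this operation can be iterated.

\begin{proposition}\label{double-prop}
It holds that $\Delta(P^{(2)})=\frac12\Delta(P)^2$.
\end{proposition}

\begin{proof}
Let $G=\Delta(P)$. Proposition~\ref{root-prop} gives
\[
D\Delta(P^{(2)})=DG\cdot\Phi(P)=DG\cdot\tfrac12(G^++G)=D(\tfrac12G^2).
\]
The map $D$ is injective on quasisymmetric functions without constant term.
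\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal-thm}]
Let $B_0$ be a one-element poset and let $B_{r+1}:=B_r^{(2)}$. These are the naturally labeled \defn{binomial trees}. By Proposition~\ref{double-prop}, the enumerator
\[
\Delta(B_r)=2(x_1+x_2+\cdots)^{2^r}
\]
is symmetric. The subtrees above the root of $B_r$ are $B_0,B_1,\dots,B_{r-1}$, and each $B_j$ is an order ideal in $B_{j+1}$. Suppose a rooted tree has $k$ subtrees above its root. By induction on size, these all embed as order ideals in some $B_j$. The whole tree then embeds as an order ideal in $B_{j+k}$.
\end{proof}

\subsection{Series-parallel posets}

The following statement implies Theorem~\ref{main-thm}(b).

\begin{theorem}
Let $P$ be a connected, naturally labeled series-parallel poset such that $\Delta(P)$ is symmetric. Then $\Delta(P)$ is Schur $Q$-positive and $\Phi(P)$ is an effective element of $\Gamma[z]$.
\end{theorem}

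\begin{proof}
We use induction on $n=|P|$. First suppose $P$ has a least element $v$. The components $P_1,\dots,P_k$ of $P\setminus\{v\}$ are series-parallel, and they have symmetric enumerators by Proposition~\ref{root-prop}. Hence $D\Delta(P)=2\Phi(P_1)\cdots\Phi(P_k)$ is effective by induction. It follows from (E3) and Theorem~\ref{criterion-thm} that $\Delta(P)$ is Schur $Q$-positive. Then $\Phi(P)=\frac12(\Delta(P)^++\Delta(P))$ is effective by Lemma~\ref{effective-lem}(a).

Otherwise, $P$ is an ordinal sum whose lower summand has size $i$ for some $1<i<n$. Every linear extension $w$ has $w_i<w_{i+1}$ in $P$, so $i$ is never a peak. By Lemma~\ref{peak-lem}, no linear extension has any peak. Thus $\Delta(P)$ is a positive multiple of $q_n$.

It remains to consider $\Phi(w)$ for a chain $w$ with no peaks. If its labels are increasing, then $\Phi(w)=\eta_n$. If not, then its first edge is descending, so only $w_1$ can take the value $0$, and $\Phi(w)=q_n+zq_{n-1}$ by (E2). Hence $\Phi(P)$ is effective by (E1) and Lemma~\ref{effective-lem}(b).
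\end{proof}

\section{Rooted forests}\label{forest-sect}

Throughout this section, $T$ is a labeled rooted tree such that $G:=\Delta(T)$ is symmetric. Let $T_1,\dots,T_k$ be the subtrees attached to the root by ascending edges, and set
\[
G_i:=\Delta(T_i)\qquad\text{and}\qquad\Phi_i:=\Phi(T_i).
\]
Let $H$ be the enumerator of the forest attached to the root by descending edges. Define $H_i$ in the same way for the tree $T_i$. Finally, let $\Pi_i$ be the value of $\Phi$ on the forest attached to the root of $T_i$ by ascending edges. Proposition~\ref{root-prop} and (E3) show that $G,G_i,H,H_i\in\Gamma$ and that
\begin{gather}
G^+-G=z\,(H^++H)\,\Phi_1\cdots\Phi_k,\label{tree-eq1}\\
G_i^+=G_i+z\,(H_i^++H_i)\,\Pi_i\qquad\text{and}\qquad\Phi_i=G_i+z\,H_i\,\Pi_i.\label{tree-eq2}
\end{gather}

We say that $T_i$ is \defn{mixed} if $H_i\neq1$, meaning that there is a descending edge at its root. If $T_i$ is not mixed, then $\Phi_i=\frac12(G_i^++G_i)$. Our main task is to control the mixed subtrees.

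\subsection{Leading terms}

For a nonzero homogeneous $F\in\Gamma$, let $d(F)$ be the degree of $F^+$ in $z$, and let $F^\tp\in\Gamma$ be the coefficient of $z^{d(F)}$. By symmetry, both $F$ and $F^+$ have degree $d(F)$ in $x_1$. The corresponding leading coefficients are $F^\tp(x_2,x_3,\dots)$ and $F^\tp(z,x_2,x_3,\dots)$.

Call $F$ \defn{full} if $d(F)=\deg F$. This holds if and only if $F^\tp$ is constant, and if and only if $F(1)\neq0$.

\begin{lemma}\label{mixed-lem}
If $G$ is full, then no $T_i$ is mixed. If $G$ is not full, then exactly one $T_i$ is mixed. The forest attached to the root of this subtree by descending edges is a single vertex.
\end{lemma}

\begin{proof}
By \eqref{tree-eq2}, the degree of $\Phi_i$ in $z$ is $d(G_i)-d(H_i)$. Comparing degrees in $z$ in \eqref{tree-eq1} gives
\[
d(G)=1+d(H)+\sum_i\bigl(d(G_i)-d(H_i)\bigr).
\]
By \eqref{between-eq}, the degree of $\Phi_i$ in $x_1$ is $d(G_i)$. Using \eqref{tree-eq1} again, we find that
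\begin{equation}\label{degree-eq}
\deg_{x_1}(G^+-G)=d(H)+\sum_id(G_i)=d(G)-1+\sum_id(H_i).
\end{equation}
The left side is at most $d(G)$, with equality if and only if $D(G^\tp)\neq0$. Hence $\sum_id(H_i)$ is $0$ when $G$ is full and $1$ otherwise.

Finally, if a labeled poset has $s\geq2$ elements, then $x_1^2x_2\cdots x_{s-1}$ appears in its enumerator by (E1). Therefore $d(H_i)=0$ only for the empty forest, and $d(H_i)=1$ only for a single vertex.
\end{proof}

When $G$ is not full, we number the subtrees so that $T_1$ is the mixed one. Then $H_1=q_1$ and $H_1^+=q_1+2z$, so \eqref{tree-eq2} becomes
\begin{equation}\label{mixed-eq1}
G_1^+=G_1+2z(q_1+z)\Pi_1\qquad\text{and}\qquad\Phi_1=G_1+zq_1\Pi_1=\tfrac12(G_1^++G_1)-z^2\Pi_1.
\end{equation}
Let $F_1,\dots,F_m$ be the list consisting of $G_1,\dots,G_k$, followed by $H$ if $H\neq1$. Each $F_j$ is nonconstant, and \eqref{tree-eq1} takes the form
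\begin{equation}\label{mixed-eq2}
G^+-G=2z\,\Phi_1\prod_{j=2}^m\frac{F_j^++F_j}{2}.
\end{equation}

\begin{lemma}\label{top-lem}
If $G$ is not full, then $G^\tp=2^{1-m}q_1F_1^\tp\cdots F_m^\tp$. Consequently, if a labeled rooted forest has symmetric enumerator $F$, then $F^\tp$ is a positive multiple of $q_1^e$ for some $e\geq0$.
\end{lemma}

\begin{proof}
By \eqref{mixed-eq1}, the leading coefficients of $\Pi_1$ and $\Phi_1$ in $z$ are $\frac12G_1^\tp$ and $\frac12q_1G_1^\tp$. The formula for $G^\tp$ now follows from \eqref{mixed-eq2}. The second claim follows by induction on size, since $F\mapsto F^\tp$ is multiplicative and sends each full enumerator to a positive constant.
\end{proof}

\begin{lemma}\label{one-lem}
If $G$ is not full, then exactly one of $F_1,\dots,F_m$ is full.
\end{lemma}

\begin{proof}
The first identity in \eqref{mixed-eq1} shows that $\Pi_1$ has degree less than $d(G_1)$ in $x_1$. Hence $\Phi_1$ and $\frac12(F_1^++F_1)$ have the same leading term in $x_1$. By \eqref{degree-eq} we also have $d(G)=\sum_jd(F_j)$. Take the coefficient of $x_1^{d(G)}$ in \eqref{mixed-eq2} and set $x_2=x_3=\cdots=0$. As $G^\tp$ has no constant term, this gives
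\[
G^\tp(z)=2z\prod_{j=1}^m\frac{F_j^\tp(z)+F_j^\tp(0)}{2}=2^{c+1-m}\,z\prod_{j=1}^mF_j^\tp(z),
\]
where $c$ is the number of indices $j$ such that $F_j$ is full. Since $q_1(z)=2z$, Lemma~\ref{top-lem} shows that the left side is also equal to $2^{2-m}z\prod_jF_j^\tp(z)$, and is nonzero. Thus $c=1$.
\end{proof}

\subsection{Hooks}

A \defn{hook} is a labeled rooted tree formed from a nonempty chain of ascending edges by attaching one more vertex to the root with a descending edge. The chain is allowed to be a single vertex. The enumerator of a hook is full, since we may assign $1'$ to the root and $1$ to every other vertex.

\begin{lemma}\label{hook-lem}
If $K$ is a hook with $a+1$ elements, then $\Phi(K)=\eta_a\eta_1-\eta_{a+1}$.
\end{lemma}

\begin{proof}
The product $\eta_a\eta_1$ counts left enriched partitions of the disjoint union of a naturally labeled chain of size $a$ and a point. Let $b$ be the value at the bottom of the chain, and let $c$ be the value at the point. The maps with $b<c$, or with $b=c$ primed, are counted by $\Phi(K)$. The remaining maps have $c<b$, or $c=b$ unprimed, and are counted by $\eta_{a+1}$.
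\end{proof}

\begin{proposition}\label{hook-prop}
If $G$ is not full, then the mixed subtree $T_1$ is a hook.
\end{proposition}

\begin{proof}
We use induction on $|T|$. We first claim that $G_1$ is full. If not, then $T_1$ has a mixed subtree of its own by Lemma~\ref{mixed-lem}. This subtree is a hook by induction, so its enumerator is full. But $H_1=q_1$ is also full, which contradicts Lemma~\ref{one-lem} applied to $T_1$.

Let $u$ be the vertex attached to the root of $T_1$ by a descending edge. Let $R$ be the forest obtained from $T_1$ by deleting $u$ and the root, so that $\Pi_1=\Phi(R)$. Set $r:=|R|$. If $r=0$ we are done, so assume $r\geq1$.

As $d(G_1)=r+2$, equation \eqref{mixed-eq1} shows that $\Pi_1$ has degree $r$ in $z$. The constant map $R\to\{0\}$ is therefore a left enriched partition, so all edges of $R$ are ascending. Let
\[
f(z)=f_0+f_1z+\cdots+f_rz^r
\]
be the result of setting $(x_1,x_2,\dots)=(1,0,\dots)$ in $\Pi_1$. Then $f_r=1$, and $f_{r-1}$ is twice the number of maximal elements of $R$. It remains to prove that $f_{r-1}=2$, since a rooted forest with one maximal element is a chain.

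By \eqref{mixed-eq1} we have $G_1(1)=G_1^\tp=2$. The same specialization thus sends $\Phi_1$ to $2(1+zf)$ and gives
\[
G_1(z,1)=2\bigl(1+z(z+2)f\bigr).
\]
By Lemma~\ref{one-lem}, none of $G,F_2,\dots,F_m$ is full, so these all vanish at $(1,0,\dots)$. Equation \eqref{mixed-eq2} then yields
\[
G(z,1)=2^{3-m}\,z\,(1+zf)\prod_{j=2}^mF_j(z,1).
\]
Each $F_j(z,1)$ is nonzero by Lemma~\ref{top-lem}.

A homogeneous symmetric function $F$ satisfies $z^{\deg F}F(1/z,1)=F(z,1)$. Since $\deg G_1=r+2$ and $\deg G=r+3+\sum_{j\geq2}\deg F_j$, the last two displays show that
\[
1+zf\qquad\text{and}\qquad1+z(z+2)f
\]
are palindromic polynomials of degrees $r+1$ and $r+2$. In the first, comparing the coefficients of $z$ and $z^r$ gives $f_0=f_{r-1}$. In the second, comparing the coefficients of $z$ and $z^{r+1}$ gives $2f_0=f_{r-1}+2$. Hence $f_{r-1}=2$.
\end{proof}

\begin{example}
The chain with labels $1,3,2$ has enumerator $Q_{(2,1)}$, which is not full. Its mixed subtree is the hook with two elements. By Proposition~\ref{double-prop}, its iterated doubles also have symmetric enumerators that are not full. Thus $m$ can be arbitrarily large in \eqref{mixed-eq2}.
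\end{example}

\subsection{Positivity}

We can now finish the proof of our main theorem.

\begin{proof}[Proof of Theorem~\ref{main-thm}(a)]
We use induction on the size of the forest. By Lemma~\ref{factor-lem} we may assume that the forest is a tree $T$, for which we keep the notation above. By induction, $H$ and each $G_i$ are Schur $Q$-positive. Consider the factorization
\[
DG=(H^++H)\,\Phi_1\cdots\Phi_k.
\]
The first factor is effective by Lemma~\ref{effective-lem}(a). The same lemma shows that $\Phi_i=\frac12(G_i^++G_i)$ is effective when $T_i$ is not mixed. If $T_i$ is mixed, then it is a hook by Lemma~\ref{mixed-lem} and Proposition~\ref{hook-prop}, so $\Phi_i$ is effective by Lemmas~\ref{hook-lem} and \ref{effective-lem}(b). Therefore $DG$ is effective, and $G$ is Schur $Q$-positive by Theorem~\ref{criterion-thm}.
\end{proof}

The \defn{dual} of a labeled poset is formed by reversing the order while keeping the labels.

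\begin{corollary}\label{dual-cor}
Suppose each connected component of a labeled poset $P$ is one of the posets in Theorem~\ref{main-thm} or the dual of one. If $\Delta(P)$ is symmetric, then it is Schur $Q$-positive.
\end{corollary}

\begin{proof}
Each component has a symmetric enumerator by Lemma~\ref{factor-lem}. The order-reversing involution of $\{1'<1<\cdots<N'<N\}$ exchanges primed and unprimed letters. It therefore gives a bijection between the enriched partitions of a labeled poset and those of its dual, with values in this alphabet. The effect on enumerators is to reverse the variables $x_1,\dots,x_N$, so a symmetric enumerator is unchanged by duality. Now apply Theorem~\ref{main-thm} to each component or its dual, and multiply.
\end{proof}

\end{document}
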